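\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[top=1in, bottom=1in, left=1in, right=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def \a {\alpha}
\def \b {\beta}
\def \g {\gamma}
\def \d {\delta}
\def \e {\varepsilon}
\def \l {\lambda}
\def \L {\Lambda}
\def \bx {{\bf x}}
\def \by {{\bf y}}
\def \bv {{\bf v}}
\def \bV {{\bf V}}
\def \cD {\mathcal{D}}
\def \cG {\mathcal{G}}
\def \cL {\mathcal{L}}
\def \cN {\mathcal{N}}
\def \oT {\overline{T}}
\def \dt {\,\mathrm{d}t}
\def \ddt {\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
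\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Flocking with thin tails]{Flocking with thin tails: long-range order\\ in infinite planar Cucker--Smale crowds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Cucker--Smale dynamics of infinitely many agents which fill the plane at a fixed density and communicate through a thin-tailed kernel $\phi(\bx)\sim|\bx|^{-\b}$, $3<\b<4$. In this range an arbitrarily small deterministic perturbation can tear the crowd apart. We prove that, nevertheless, a crowd with small independent velocities almost surely forms a single flock: all velocities align and all relative positions converge. For identically distributed velocities on the lattice we find the exact alignment rate, $t^{-1/(\b-2)}$, and a Gaussian limit. The data contain, at every scale, rare regions where the dynamics is not perturbative. The main step shows that the damage caused by such a region spreads no faster than the square root of the energy dissipation, and that in two dimensions this arrests it.
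\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We ask whether communication with a thin tail can order a crowd of unlimited size. The setting is the Cucker--Smale (CS) model \cite{CS} in the plane,
\begin{equation}\label{e:CS}
\left\{
\begin{aligned}
\dot\bx_i&=\bv_i,\\
\dot\bv_i&=\sum_{j}\phi(\bx_i-\bx_j)(\bv_j-\bv_i),
\end{aligned}\right.
\qquad (\bx_i,\bv_i)\in\R^2\times\R^2,\quad i\in\Z^2 .
\end{equation}
There is no mean-field factor, and the crowd has unit density: for some $A\geq0$,
\begin{equation}\label{e:pos}
|\bx_i(0)-i|\leq A,\qquad i\in\Z^2 .
\end{equation}
The kernel $\phi\in C^1(\R^2)$ is positive and even, and\footnote{We write $\langle \bx\rangle=(1+|\bx|^2)^{1/2}$.}
\begin{equation}\label{e:ker}
\lim_{|\bx|\to\infty}|\bx|^\b\phi(\bx)=c_0>0,\qquad |\nabla\phi(\bx)|\lesssim\frac{\phi(\bx)}{\langle\bx\rangle},\qquad \b=2+\a,\quad 1<\a<2 .
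\end{equation}
The main example is the original CS kernel $\langle\bx\rangle^{-\b}$. For bounded initial velocities, \eqref{e:CS} is a locally Lipschitz equation for $(\bx_i-i,\bv_i)\in\ell^\infty$. The maximum principle for velocities makes its solution global.

A finite crowd flocks for all data when the tail is fat, $\b\leq1$ \cite{CS,HT,HL}. For thinner tails, flocking criteria depend on the size of the crowd, through its diameter or the connectivity of its communication graph \cite{HL,MPT,T}. Extensions to unbounded crowds such as \cite{M} keep the total mass finite and the tail fat. At positive density, the dynamics of a CS-type system was constructed in \cite{BM}, and a formal kinetic limit was derived in \cite{CHLW}. The perturbative theory of the Euler alignment system \cite{S,DMPW} concerns data which are small in a norm that controls all of space at once.

Shvydkoy and Tadmor \cite{ST} pointed out that a large crowd carries fluctuations on many scales, which may produce separate flocks on separate time scales. They developed the theory of such \emph{multi-flocks} for a prescribed partition of the crowd. This leaves open whether a homogeneous crowd, driven only by its own fluctuations, breaks up or stays whole.

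Here is the competition involved. Alignment relaxes a velocity fluctuation of length $r$ in time $r^\a$. A fluctuation of amplitude $u$ rearranges the agents in time $r/u$. Thus the dynamics at scale $r$ is perturbative only if
\begin{equation}\label{e:Re}
u\,r^{\a-1}\ll1 .
\end{equation}
For $\b\leq3$ this holds at all scales as soon as the velocities are small. For $\b>3$ it does not, and arbitrarily small data can split the crowd forever (see the Appendix). Independent velocities of size $\e$ have \emph{typical} amplitude $\e/r$ at scale $r$, which satisfies \eqref{e:Re} with a power to spare when $\b<4$. But they also contain arbitrarily large regions where \eqref{e:Re} fails. In these \emph{defects}, agents may form voids and dense clumps, and fly into their surroundings at speed $\e$. This is faster than the spread of alignment, which covers only the distance $t^{1/\a}$ in time $t$. The problem is to show that no defect takes over.

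\subsection{Statement of main results}
We write $i\sim j$ for nearest neighbors in $\Z^2$.

\begin{theorem}[{\bf Flocking of an infinite crowd}]\label{t:main}
Assume \eqref{e:pos} and \eqref{e:ker}. There exists $\e=\e(\phi,A)>0$ with the following property. Let the velocities $\bv_i(0)$ be independent, with a common mean $\bV$, and let $|\bv_i(0)-\bV|\leq\e$. Then for every $\nu>0$ there are random constants $C_i$, with $\sup_i\E\,C_i^q<\infty$ for all $q<\infty$, such that
\begin{equation}\label{e:main}
|\bv_i(t)-\bV|\leq C_i(1+t)^{-\frac1\a+\nu},\qquad
\max_{j\sim i}|\bv_i(t)-\bv_j(t)|\leq C_i(1+t)^{-\frac2\a+\nu},\qquad t\geq0 .
\end{equation}
In particular, almost surely, all velocities tend to $\bV$, and $\bx_i(t)-\bx_j(t)$ has a finite limit for every pair $i,j\in\Z^2$.
\end{theorem}

No agent is left out of the flock. The initial positions are arbitrary subject to \eqref{e:pos}, and may depend on the velocities. By rescaling time, the theorem applies to any uniformly bounded independent velocities with a common mean, provided the force is multiplied by a large, fixed coupling constant. To our knowledge, this is the first flocking result at fixed density and fixed coupling for general velocity directions in the range $\b>3$.

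The exponent $1/\a$ is optimal. Denote by $(\cL u)_i=\sum_j\phi(i-j)(u_j-u_i)$ the alignment operator of the frozen lattice.

\begin{theorem}[{\bf Sharp rate and Gaussian fluctuations}]\label{t:gauss}
In the setting of Theorem \ref{t:main}, let $\bx_i(0)=i$, and let the velocities be identically distributed with covariance matrix $\Sigma$. Then
\[
\E\big|\bv_0(t)-(e^{t\cL}\bv(0))_0\big|^2=o(t^{-2/\a}).
\]
Consequently, $t^{1/\a}(\bv_0(t)-\bV)$ converges in law, with its second moments, to the centered Gaussian vector with covariance
\[
\frac{\Gamma(1+2/\a)}{4\pi(2c_1)^{2/\a}}\,\Sigma,\qquad c_1=c_0\int_{\R^2}\frac{1-\cos x_1}{|x|^\b}\,\mathrm{d}x .
\]
\end{theorem}

\begin{remark}[{\bf The range of exponents}]
For the linear flow $e^{t\cL}$, the variance of the eventual relative displacement of two neighbors is proportional to $\int|1-e^{\mathrm{i}\xi_1}|^2\,\widehat{\cL}(\xi)^{-2}\,\mathrm{d}\xi$. This integral diverges for $\b>4$. So $\b=4$ is the natural boundary for Theorem \ref{t:main}. We make no claim on the nonlinear dynamics for $\b\geq4$, for large velocities, or in higher dimensions.
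\end{remark}

In section \ref{s:lin} we study linear alignment with weights that are close to those of the lattice at large distances. The compactness argument used there follows the idea of Avellaneda and Lin \cite{AL}, and of Caffarelli and Silvestre \cite{CaS} for nonlocal equations.

Section \ref{s:heal} contains the main new step. We enclose the defects by a moving front, and use no information on the motion behind it. If $\cD$ is the energy dissipation near the defects, then the strain rate at distance $\ell$ ahead of the front is essentially at most $\sqrt{\cD}/\ell$. Hence it suffices to move the front with speed $\sqrt{\cD}$. At time $t$, a disc of radius $P$ holds energy of about $t^{-2/\a}P^2$. During $[t,2t]$ the front therefore advances by about
\[
\sqrt t\cdot t^{-1/\a}P\ll P .
\]
This is where both the dimension and the restriction $\a<2$ enter.

In section \ref{s:ind} we prove Theorem \ref{t:main} by an induction over scales, of the kind introduced by Fr\"ohlich and Spencer \cite{FS}. Theorem \ref{t:gauss} is proved in section \ref{s:gauss}.

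\section{Alignment in a nearly uniform crowd}\label{s:lin}

In this section $a_{ij}(t)=a_{ji}(t)\in[0,\|\phi\|_\infty]$ are given weights on $\Z^2$, measurable in time, with bounded row sums. Set
\[
(Lu)_i=\sum_ja_{ij}(u_j-u_i),\qquad d_i(u)=\sum_ja_{ij}|u_j-u_i|^2,\qquad D(u)=\sum_id_i(u).
\]
Let $B_r=B_r(z)$ be the lattice disc of radius $r$ about $z$. Let $\osc_ru$ be the root mean square deviation of $u$ from its average on $B_r$, and put
\[
N_r(u)=\sum_{n\geq0}2^{-\a n}\osc_{2^nr}u,\qquad D_r(u)=\sum_{i,j\in B_r}a_{ij}|u_i-u_j|^2 .
\]
If $a_{ij}\geq\frac12\phi(i-j)$ for all $i,j\in B_r$ with $|i-j|\geq r/2$, and $r$ is large, then
\begin{equation}\label{e:poin}
(\osc_ru)^2\lesssim r^{\a-2}D_r(u).
\end{equation}
Indeed, for any two sites of $B_r$, a fixed fraction of $B_r$ lies at distance at least $r/2$ from both.

\subsection{Regularity at large scales}
Let $\d\leq1/100$. We call the weights \emph{$\d$-regular at $(z,r)$} on a time interval if $r\geq1/\d$ and there is a time-independent map $\pi:\Z^2\to\R^2$, with $|\pi_i-i|\leq\d r$, such that for all $i\in B_r(z)$
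\begin{equation}\label{e:reg}
\begin{gathered}
|a_{ij}-\phi(i-j)|\leq\d\,\phi(i-j)\quad\text{whenever }|i-j|\geq\d r,\\
\sum_{j:\,|i-j|<\d r}a_{ij}|\pi_i-\pi_j|^2\leq\d^{1-\a/2}r^{2-\a}.
\end{gathered}
\end{equation}
The map $\pi$ will serve to collapse a defect to a point. It follows from \eqref{e:reg} that
\begin{equation}\label{e:short}
\sum_{j:\,|i-j|<\sigma r}a_{ij}|\pi_i-\pi_j|^2\lesssim(\d^{1-\a/2}+\sigma^{2-\a})r^{2-\a},\qquad \d\leq\sigma\leq2 .
\end{equation}
Fix $t_0$ and write $I_r=[t_0-r^\a,t_0]$. For a bounded function $u$ on $\Z^2\times I_r$ which solves $\dot u=Lu+f$ in $B_r$, set
\[
\cN_r(t)=N_r(u(t))+r^\a\max_{B_r}|f(t)| .
\]

\begin{lemma}\label{l:cacc}
If the weights are $\d$-regular at $(z,r)$ on $I_r$, then
\begin{equation}\label{e:cacc}
\sup_{I_{r/4}}\,(\osc_{r/4}u)^2+r^{-2}\int_{I_{r/4}}D_{r/4}(u)\dt\lesssim r^{-\a}\int_{I_r}\cN_r^2\dt .
\end{equation}
\end{lemma}

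\begin{proof}
Let $\omega_i=\omega((\pi_i-z)/r)$, where $\omega$ is a smooth cutoff, equal to $1$ for $|x|\leq1/3$ and to $0$ for $|x|\geq1/2$. Subtract from $u$ its mean with weights $\omega_i^2$, and call the result $\bar u$. By symmetry,
\[
\ddt\sum_i\omega_i^2|\bar u_i|^2=-D(\omega\bar u)+\sum_{i,j}a_{ij}(\omega_i-\omega_j)^2\,\bar u_i\cdot\bar u_j+2\sum_i\omega_i^2\,\bar u_i\cdot f_i .
\]
The two sums on the right are $O(r^{2-\a}\cN_r^2)$. For pairs inside $B_r$ this follows from \eqref{e:short}. For the other pairs use $\sum_{j\notin B_r}|j-z|^{-\b}|\bar u_j|\lesssim r^{-\a}N_r(u)$. Now integrate from a time in the first half of $I_r$ at which $\cN_r^2$ is at most twice its average.
\end{proof}

\begin{lemma}[{\bf Large-scale H\"older estimate}]\label{l:hold}
For every $\g\in(0,1)$ there is $\d>0$ with the following property. Let the weights be $\d$-regular on $I_{r_1}$ at $(z,r)$ for all $r\in[r_0,r_1]$, and let $\dot u=Lu+f$ in $B_{r_1}$. Then for $r_0\leq r\leq r_1/4$,
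\[
\sup_{I_r}\osc_ru\lesssim\Big(\frac r{r_1}\Big)^\g\sup_{0<\tau\leq r_1^\a}\Big(\frac1\tau\int_{t_0-\tau}^{t_0}\cN_{r_1}^2\dt\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
We first claim that there is $C_1$ such that, for each small $\mu>0$ and all $\d\leq\d(\mu)$, regularity at $(z,r)$ and $(z,4\mu r)$ gives
\begin{equation}\label{e:step}
\cN_r\leq1+b\ \text{ on }I_r,\quad r^{-\a}\int_{I_r}b^2\dt\leq\d\qquad\Longrightarrow\qquad\sup_{I_{\mu r}}\osc_{\mu r}u\leq C_1\mu .
\end{equation}
Fix $\mu$, and consider any sequence of such solutions with $\d\to0$, hence $r\to\infty$. Rescale space by $r$ and time by $r^\a$, with $(z,t_0)$ as the origin.

Test the equation with $\zeta((\pi_i-z)/r)$, where $\zeta$ is smooth and supported in $|x|<1/4$. By \eqref{e:short}, \eqref{e:cacc} and the Cauchy--Schwarz inequality, the corresponding averages of $u$ have time derivatives bounded in $L^2(-4^{-\a},0)$. So, after subtraction of a constant, the rescaled solutions are bounded in $L^\infty_tL^2_x$ on the cylinder $\{|x|<1/4\}\times(-4^{-\a},0)$. By \eqref{e:poin} and \eqref{e:cacc}, they differ from their averages at a fixed small scale $\sigma$ by $O(\sigma^{\a/2})$, locally in $L^2_{t,x}$. Hence a subsequence converges weakly on this cylinder, and strongly in $L^2_{t,x}$ for $|x|<1/8$. Denote the limit by $w$, and extend it by zero for $|x|\geq1/4$.

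In the weak formulation, pairs with $|i-j|<\sigma r$ contribute $O(\sigma^{1-\a/2})+o(1)$, again by \eqref{e:short} and \eqref{e:cacc}. On the remaining pairs the rescaled weights converge to $c_0|x-x'|^{-\b}$. For $i\in B_{r/8}$, the exterior term $r^\a\sum_{j\notin B_{r/4}}a_{ij}u_j$ is $O(1+b)$. Therefore, with a constant $c'>0$,
\[
\partial_tw+c'(-\Delta)^{\a/2}w=F\quad\text{for }|x|<1/8,\qquad\|w\|_{L^\infty_tL^2_x}+\|F\|_\infty\lesssim1 .
\]
The fractional heat kernel is smooth away from $x=0$. Since $\a>1$, its gradient is integrable in space and locally in time. A cutoff and Duhamel's formula thus give $|\nabla w|\lesssim1$ on $\{|x|<1/16\}\times(-16^{-\a},0)$.

It follows that the radii below $r/16$ contribute $O(\mu)+o(1)$ to the root mean square of $\cN_{4\mu r}$ over $I_{4\mu r}$. The larger radii and the force contribute $O(\mu^\a)+o(1)$. The constants do not depend on $\mu$. Applying \eqref{e:cacc} at radius $4\mu r$, we obtain \eqref{e:step}.

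Now normalize the supremum over $\tau$ in the statement to $1$. We prove by induction that $\sup_{I_r}\osc_ru\leq C_2(r/r_1)^\g$. For $r\geq\mu r_1/4$ this follows from \eqref{e:cacc}, if $C_2$ is large. For smaller $r$ put $r'=r/\mu$. The bounds at radii $\geq r'$ give
\[
\cN_{r'}\lesssim C_2(r'/r_1)^\g\big(1+\cN_{r_1}/C_2\big)\quad\text{on }I_{r'} .
\]
If $C_2^{-2}\leq\d$, then \eqref{e:step} yields $\sup_{I_r}\osc_ru\lesssim\mu^{1-\g}C_2(r/r_1)^\g$. This closes the induction when $\mu$ is small.
\end{proof}

\subsection{Decay of oscillating data}
Given $\d$ and a large $h$, call a pair $(i,j)$ \emph{$h$-tame} if either $|i-j|<h$ or $|a_{ij}-\phi(i-j)|\leq\d\,\phi(i-j)$. Put
\[
H=h^{5/(2-\a)},\qquad R=R(t)=(1+t)^{1/\a}.
\]
If $r\geq H$ and all pairs with a label in $B_r(z)$ are $h$-tame, then the weights are $\d$-regular at $(z,r)$, with $\pi_i=i$. \emph{From now on, the letter $C$ in an exponent denotes a number which depends only on $\a$.}

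\begin{lemma}\label{l:decay}
Let $0<s<\g<1$, and take $\d$ from Lemma \ref{l:hold}. Suppose that all pairs are $h$-tame on $[0,t]$, and let $\dot g=Lg$, $|g(0)|\leq1$. Assume that the average of $g(0)$ over every dyadic square of side $r\in[h,R]$ has modulus at most $r^{-s}$. Then
\begin{equation}\label{e:decay}
|g_i(t)|\lesssim h^CR^{-s},\qquad|g_i(t)-g_j(t)|\lesssim h^CR^{-s}\min\{1,|i-j|/R\}^\g .
\end{equation}
\end{lemma}

\begin{proof}
By the maximum principle we may assume $R\gg H$. Solve $-\dot\zeta=L\zeta$ backward from time $t$, where $\zeta(t)$ is supported in $B_R(0)$ and $\|\zeta(t)\|_{\ell^2}=1/R$. Then $\sum g_i\cdot\zeta_i$ is conserved.

Fix $m\in(2,1+\a)$ and let $\omega_i=\langle i/R\rangle^m$. We have
\[
-\ddt\|\omega\zeta\|_{\ell^2}^2\leq\sum_{i,j}K_{ij}|\omega_i\zeta_i||\omega_j\zeta_j|,\qquad K_{ij}=a_{ij}\frac{(\omega_i-\omega_j)^2}{\omega_i\omega_j}.
\]
The matrix $K$ has norm $O(R^{-\a})$ on $\ell^2$. Indeed, if $2|i-j|\leq R+\max\{|i|,|j|\}$, then $K_{ij}\lesssim a_{ij}\min\{1,|i-j|/R\}^2$, and this part has row sums $O(R^{-\a})$. The other part has Hilbert--Schmidt norm $\lesssim\|1/\omega\|_{\ell^2}\|(R+|\cdot|)^{-\b}\omega\|_{\ell^2}\lesssim R^{-\a}$.

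Thus $\|\omega\zeta\|_{\ell^2}\lesssim1/R$ on $[0,t]$. Consequently $\|\zeta\|_{\ell^1}\lesssim1$, and $N_{R/4}(\zeta)\lesssim R^{-2}\langle z/R\rangle^{-m}$ at every center $z$. Let $E_r$ denote averaging over dyadic squares of side $r$. Apply Lemma \ref{l:hold} in reversed time and sum over the squares:
\[
\|\zeta(0)-E_r\zeta(0)\|_{\ell^1}\lesssim(r/R)^\g,\qquad H\leq r\leq R .
\]
Expand $g(0)$ in the differences $E_r-E_{2r}$. This gives
\[
\Big|\sum_ig_i(0)\cdot\zeta_i(0)\Big|\lesssim(H/R)^\g+\sum_{H\leq r\leq R,\ r\text{ dyadic}}r^{-s}(r/R)^\g+R^{-s}\lesssim HR^{-s}.
\]
Hence the root mean square of $g$ over any disc of radius $R$ is $O(HR^{-s})$. The same holds at all times in $[t/2,t]$. Lemma \ref{l:hold} now gives $\osc_rg(t)\lesssim HR^{-s}(r/R)^\g$ for $H\leq r\leq R$ and all centers. The value at a center differs from the average over $B_H$ by $O(H\osc_Hg)$. Telescoping over dyadic radii proves \eqref{e:decay}.
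\end{proof}

\section{Healing of defects}\label{s:heal}

We return to \eqref{e:CS}. By Galilean invariance we take $\bV=0$, and we assume $|\bv_i(0)|\leq1$. The displacements $\by_i=\bx_i-i$ satisfy $|\by_i|\leq A+t$. Fix
\[
s=\frac{2+\a}4\in\Big(\frac\a2,1\Big),\qquad c=\frac s\a-\frac12>0,\qquad\text{so that}\quad R^{-s}=(1+t)^{-\frac12-c}.
\]
Given small $\eta,\theta>0$, we call a site $i$ \emph{$T$-calm} if
\[
\int_{T^\eta}^T|\bv_i-\bv_j|\dt\leq\theta\qquad\text{for all }j\sim i .
\]
The following statement is deterministic.

\begin{proposition}[{\bf Healing}]\label{p:heal}
There are $\eta,\theta>0$ and $K>1$, depending only on $\phi$, such that the following holds for every $M$ and all $T\geq T_0(\phi,A,M)$. Put $\oT=T^K$ and $h=T^{2\eta}$. Suppose that inside the disc $B_{\oT^{30}}(0)$:
\begin{itemize}
\item[(a)] the average of $\bv(0)$ over each dyadic square of side $r\in[h,\oT]$ has modulus at most $r^{-s}$;
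\item[(b)] the sites which are not $T$-calm lie within distance $T^{31}$ of a set $Z$ of at most $M$ sites.
\end{itemize}
Then the origin is $\oT$-calm.
\end{proposition}

The proof occupies the rest of this section. Implicit constants may depend on $\phi,A,M$, but not on $T$. We use the radii
\[
P(t)=T^{33}R(t),\qquad P_*(t)=P(\min\{t,t_*\}),
\]
where $t_*>T$ is a power of $T$. Up to time $t_*$ we show that the damage lags behind $P$. After $t_*$ we show that it stays within the fixed radius $P(t_*)$.

All losses in the estimates will be bounded by
\[
\L(t)=h^{C_*}\quad(t\leq t_*),\qquad\L(t)=T^{C_*}\quad(t>t_*),
\]
where $C_*$ is large and depends only on $\a$. The parameters are chosen in the following order.
\begin{itemize}
\item[(i)] Take $\eta$ so small, and $t_*$ so high a power of $T$, that $H^2\leq T$ and
\begin{equation}\label{e:loss}
h\L(t)^2\leq t^{c/2},\qquad t\geq T .
\end{equation}
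\item[(ii)] Take $K$ so large that $t_*\leq\oT$ and $P(t_*)^{C_*}\leq\oT^{\eta c/2}$.
\item[(iii)] Take $\g\in(s,1)$ with $\oT^{30(1-\g)}\leq h$, and take $\d$ from Lemma \ref{l:hold}.
\item[(iv)] Using \eqref{e:ker}, take $\theta\leq10^{-4}$ so small that
\begin{equation}\label{e:theta}
|\by_i-\by_j|\leq5\theta|i-j|\quad\Longrightarrow\quad|\phi(\bx_i-\bx_j)-\phi(i-j)|\leq\d\,\phi(i-j).
\end{equation}
\end{itemize}
Below, tame means $h$-tame. Pairs with $|i-j|\geq(A+t)/\theta$ are always tame for the weights $\phi(\bx_i-\bx_j)$.

\subsection{Localization}
Add the origin to $Z$. Choose $l\in[\oT^{25},\oT^{26}]$ so that no point of $Z$ is within $\oT^{22}$ of the boundary of $[-l,l]^2$, and discard the points of $Z$ outside this square. For $t\leq\oT$, let $Q(t)$ be the concentric square of half-side $l-\oT^{20}t$. We define two families of weights:
\[
a_{ij}=\begin{cases}\phi(\bx_i-\bx_j),&i,j\in Q(t),\\ \phi(i-j),&\text{otherwise},\end{cases}
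\qquad
\tilde a_{ij}=\begin{cases}a_{ij},&(i,j)\text{ is tame for }a,\\ \phi(i-j),&\text{otherwise}.\end{cases}
\]
The symbols $L,d_i,D$ refer to $a$, and $\tilde d_i,\tilde D$ refer to $\tilde a$.

Restrict $\bv(0)$ to the dyadic squares of side in $(\oT/2,\oT]$ which meet $Q(0)$. Let $u$ and $g$ solve the linear equations with this initial datum, and with weights $a$ and $\tilde a$ respectively. By (a), Lemma \ref{l:decay} and $2\g>\a$, there is a function $\l=h^CR^{-s}$ such that
\begin{equation}\label{e:g}
|g_i|\leq\l,\qquad\tilde d_i(g)+\max_{j\sim i}|g_i-g_j|^2\leq\frac{\l^2}{1+t}.
\end{equation}

The function $u$ is close to the true velocity:
\begin{equation}\label{e:loc}
|\bv_i(t)-u_i(t)|\lesssim\frac{\oT^4}{1+\Delta},\qquad\Delta=\dist(i,\Z^2\setminus Q(t)).
\end{equation}
To see this, assume $\Delta\geq\oT^4$. On $B_{\Delta/2}(i)\times[0,t]$, the difference $\bv-u$ solves the linear equation with weights $\phi(\bx_j-\bx_k)$ and a force $O(\Delta^{-\a})$. Also, $\sum_k\phi(\bx_j-\bx_k)|j-k|\lesssim\oT^3$. So a barrier $(4|j-i|+\mathrm{const}\cdot\oT^3t)/\Delta$ and the maximum principle give \eqref{e:loc}.

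\subsection{The front}
Let $\rho(t)$ be a nondecreasing, absolutely continuous function with $\rho=T^{32}$ on $[0,T]$. It is specified in \eqref{e:front} below. Define the depth of a site ahead of the front, and the rate at which the site communicates with remote labels:
\[
\ell_i(t)=\dist(i,Z)-\rho(t),\qquad\kappa_i(t)=\sum_j\chi\Big(\frac{|i-j|}{\ell_i}\Big)\phi(\bx_i-\bx_j).
\]
Here $\chi$ is a smooth cutoff, equal to $0$ on $[0,\frac1{200}]$ and to $1$ on $[\frac1{100},\infty)$. We propagate three inequalities:
\begin{align}
\int_{T^\eta}^t|\bv_i-\bv_j|\,\mathrm{d}t'&\leq2\theta&&\text{for } i\in Q(t),\ \ell_i(t)\geq1,\ j\sim i,\tag{B1}\label{B1}\\
\kappa_i(t)\,\ell_i(t)^\a&\leq h&&\text{for } i\in Q(t),\ \ell_i(t)\geq H,\tag{B2}\label{B2}\\
\rho(t)&\leq P_*(t).\tag{B3}\label{B3}
\end{align}
The first is void for $t\leq T^\eta$. Summing it along a monotone lattice path, we find for $\ell_i\geq4$ that
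\begin{equation}\label{e:rigid}
|\by_j-\by_k|\leq3T^\eta+4\theta|j-k|,\qquad j,k\in B_{\ell_i/2}(i)\cap Q(t).
\end{equation}
By \eqref{e:theta}, these pairs are tame.

For $t\leq T$, assumption (b) gives \eqref{B1} with $\theta$ in place of $2\theta$. By the same path argument, every pair containing a site $i\in Q(t)$ with $\ell_i\geq1$ is then tame, so $\kappa_i\ell_i^\a\lesssim1$. Thus \eqref{B1}--\eqref{B3} hold strictly on $[0,T]$. We now assume that they hold up to a time $t\leq\oT$, and improve them. The first task is to show that agents behind the front cannot cross it.

\begin{lemma}[{\bf Confinement}]\label{l:conf}
If $2H\leq\ell_i\leq\oT^2$, then
\begin{equation}\label{e:intr}
|\bx_i-\bx_j|\geq\ell_i/20\qquad\text{whenever }|i-j|\geq\ell_i/8 .
\end{equation}
Moreover, there is $N$, independent of $T$, such that the following holds for the weights $a$ on $[0,t]$, with $P_*=P_*(t)$.
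\begin{itemize}
\item[(i)] If $(i,j)$ is not tame, then $i,j\in B_{NP_*/2}(z)$ for some $z\in Z$.
\item[(ii)] The weights are $\d$-regular at $(z,r)$ for all $z$ and all $r\geq NP_*/2$. If $\dist(z,Z)>NP_*$, they are $\d$-regular at $(z,r)$ for all $r\geq H$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\ell=\ell_i$. The disc $B_{\ell/2}(i)$ lies in $Q(t)$, and for $j$ in this disc \eqref{e:intr} follows from \eqref{e:rigid}. Suppose that $j$ is outside the disc and $|\bx_i-\bx_j|<\ell/20$. Let $k\in B_{\ell/4}(i)$ minimize $|\bx_k-\bx_j|$. By \eqref{e:rigid}, $|k-i|\leq\ell/8$. So the site $k'$ closest to $k+\bx_j-\bx_k$ belongs to $B_{\ell/4}(i)$, and
\[
|\bx_k-\bx_j|\leq|\bx_{k'}-\bx_j|\leq1+3T^\eta+4\theta(1+|\bx_k-\bx_j|).
\]
Hence $|\bx_k-\bx_j|\leq h$ and $\kappa_k\gtrsim h^{-\b}$. This contradicts \eqref{B2}, because $\ell_k\geq H\geq h^5$.

Next, fix $z\in Z$. Since $Z$ has at most $M+1$ points, there is $p\geq2P_*$, $p\lesssim P_*$, such that no point of $Z$ has distance from $z$ in $[p,100p]$. Let $\mathcal C$ be the set of sites within distance $1$ of the circle of radius $10p$ about $z$. Throughout $[0,t]$ these sites have depth between $7p$ and $11p$. Fix $i_0\in\mathcal C$. Summing \eqref{B1} along the circle gives $|\by_i-\by_{i_0}|\leq p/10$ for $i\in\mathcal C$.

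For $j\in B_p(z)$, the point $\bx_j-\by_{i_0}$ starts inside this circle. If it reached the circle, $\bx_j$ would be within $1+p/10$ of some $\bx_i$ with $i\in\mathcal C$, against \eqref{e:intr}. Therefore $\by$ has oscillation $O(P_*)$ on $B_{2P_*}(z)$.

Join any $i,j\in Q(t)$ by a monotone path. Each time the path enters a disc $B_{2P_*}(z)$, $z\in Z$, skip to its last visit to that disc. This happens at most $M+1$ times, and \eqref{B1} applies to all other steps. So
\[
|\by_i-\by_j|\leq O(P_*)+4\theta|i-j| .
\]
Thus a pair which is not tame has $|i-j|\lesssim P_*$. By \eqref{e:rigid}, it lies in a disc $B_{N_1P_*}(z)$ with $z\in Z$ and $N_1\lesssim1$. This proves (i).

For (ii), let $\pi(x_1,x_2)=(\pi^1(x_1),\pi^2(x_2))$. Here $\pi^n(0)=0$, and $\pi^n$ has slope $0$ on the projections of these discs to the $n$-th axis and slope $1$ elsewhere. Then $\pi$ is $1$-Lipschitz, is constant on each disc, and moves points by $O(P_*)$. Hence \eqref{e:reg} holds for $r\geq NP_*/2$ if $N$ is large. The remaining case of (ii) follows from (i).
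\end{proof}

We call $\{i:\dist(i,Z)\leq NP_*\}$ the \emph{core}. It lies at distance $\gtrsim\oT^{22}$ from the boundary of $Q(t)$. For $i\in Q(t)$ outside the core, Lemma \ref{l:conf}(i) gives
\begin{equation}\label{e:off}
\kappa_i\ell_i^\a\lesssim1 .
\end{equation}
(Labels $j\notin Q(t)$ which contribute to $\kappa_i$ have $|i-j|\gg\oT$, so \eqref{e:theta} applies to them as well.)

\begin{lemma}\label{l:sob}
Let $f$ be bounded, $\ell=\ell_k\geq2H$, and $E=\sum_{j\in B_{\ell/2}(k)}d_j(f)$. With $B=B_{\ell/8}(k)$,
\[
\ell^\a\sum_{j\notin B}a_{kj}\lesssim h,\qquad\max_{j\in B}|f_j-f_k|+\ell^\a\sum_{j\notin B}a_{kj}|f_j-f_k|\lesssim h^C\sqrt E .
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{B2} in the core, and from Lemma \ref{l:conf}(i) outside it.

All pairs in $B_{\ell/2}(k)$ are tame. By \eqref{e:poin}, $\osc_rf\lesssim r^{\a/2-1}\sqrt E$ on every subdisc of radius $r\geq2h$. These bounds are summable over dyadic $r$. Telescoping gives the estimate for the maximum.

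Finally, choose $k'\in B_{\ell/100}(k)$ with $d_{k'}(f)\lesssim E/\ell^2$. For $j\notin B$ the weights $a_{kj}$ and $a_{k'j}$ are comparable. In the core this follows from \eqref{e:rigid} and \eqref{e:intr}, and outside it from Lemma \ref{l:conf}(i). Hence
\[
\sum_{j\notin B}a_{kj}|f_j-f_k|\lesssim\big(h\ell^{-\a}d_{k'}(f)\big)^{1/2}+h\ell^{-\a}|f_k-f_{k'}|\lesssim h^C\ell^{-\a}\sqrt E .\qedhere
\]
\end{proof}

\subsection{Dissipation near the defects}
Let $\psi_i=\psi(\dist(i,Z)/(NP(t)))$, where $\psi$ is a smooth cutoff, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put
\[
w=u-\psi g,\qquad\cD=D(w)+\frac{\l^2P^2}{1+t},\qquad\cD_*=\sum_{\dist(i,Z)\leq2NP_*}d_i(u).
\]
Both $\psi_i$ and $\psi_j$ vanish whenever $a_{ij}\neq\tilde a_{ij}$. Moreover, $\tilde d_i(\psi)\lesssim h^4P^{-\a}$ and $\tilde D(\psi)\lesssim h^4P^{2-\a}$. Since $P^\a\geq1+t$, \eqref{e:g} gives
\begin{equation}\label{e:DD}
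\l^2+\cD_*\lesssim h^C\cD .
\end{equation}

\begin{lemma}\label{l:diss}
We have
\begin{equation}\label{e:en}
\|w(t)\|_{\ell^2}^2+\int_0^t\cD\,\mathrm{d}t'\lesssim h^CR^{-2s}P^2 .
\end{equation}
If $t\geq t_*$, then also
\begin{equation}\label{e:late}
\int_{t/2}^t\cD_*\,\mathrm{d}t'\lesssim T^CR^{-2s}P_*^2,\qquad\max_{j\sim i}|u_i-u_j|\lesssim T^Ct^{-1-c}\quad\text{outside the core}.
\end{equation}
\end{lemma}

\begin{proof}
The function $w$ satisfies
\[
\dot w_i=(Lw)_i+\sum_j\tilde a_{ij}(\psi_j-\psi_i)g_j-\dot\psi_ig_i .
\]
The middle term, paired with $2w$, equals
\[
\sum_{i,j}\tilde a_{ij}(\psi_j-\psi_i)\big[g_j\cdot(w_i-w_j)+w_j\cdot(g_j-g_i)\big]\lesssim\l\,\tilde D(\psi)^{1/2}\Big(D(w)^{1/2}+\frac{\|w\|_{\ell^2}}{\sqrt{1+t}}\Big).
\]
Also, $\|\dot\psi g\|_{\ell^2}\lesssim\l P/(1+t)$. Therefore
\[
\ddt\|w\|_{\ell^2}^2+\frac12D(w)\lesssim h^C\,\frac{\l^2P^2+\l P\|w\|_{\ell^2}}{1+t}.
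\]
Here $\l P$ is a multiple of a positive power of $1+t$, and $\|w(0)\|_{\ell^2}\lesssim P(0)$. Integration gives \eqref{e:en}.

Let $t\geq t_*$. By \eqref{e:en}, the root mean square of $u$ over any disc of radius $\gtrsim R$ is $\lesssim T^CR^{-s}$, at all earlier times comparable to $t$. Lemmas \ref{l:hold} and \ref{l:conf}(ii) then give
\begin{equation}\label{e:oscu}
\osc_ru\lesssim T^CR^{-s}\min\{1,r/R\}^\g\qquad\text{on }[t/4,t].
\end{equation}
This holds for all centers when $r\geq NP_*/2$, and for centers outside the core when $r\geq H$. Taking $r=H$ proves the second bound in \eqref{e:late}.

If $R\leq1000NP_*$, then $P\lesssim T^{33}P_*$, and the first bound follows from \eqref{e:DD} and \eqref{e:en}. Otherwise, take a center $z\in Z$ and $r=8NP_*$. Apply \eqref{e:cacc} at radius $4r$ on consecutive time intervals. By \eqref{e:oscu}, the average of $D_r(u)$ over $[t/2,t]$ is
\[
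\lesssim T^CR^{-2s}r^{2-\a}(r/R)^{2\g}\leq T^CR^{-2s}r^2R^{-\a}.
\]
The pairs with $i\in B_{r/4}$ and $j\notin B_r$ are tame. By \eqref{e:oscu} they contribute
\[
\lesssim T^CR^{-2s}r^2\sum_{n\geq0}(2^nr)^{-\a}\min\{1,2^nr/R\}^{2\g}\lesssim T^CR^{-2s}r^2R^{-\a}.
\]
Since $R^\a=1+t$, the proof is complete.
\end{proof}

We can now specify the front. Extend $\cD$ by zero to negative times, and set
\[
U(t)=\oT^{-2}+\begin{cases}\displaystyle\sup_{\tau>0}\Big(\frac1\tau\int_{t-\tau}^t\cD\Big)^{1/2},&t\leq t_*,\\[3mm]
\displaystyle\sup_{0<\tau\leq t/2}\Big(\frac1\tau\int_{t-\tau}^t\cD_*\Big)^{1/2},&t>t_*.\end{cases}
\]
The front moves according to
\begin{equation}\label{e:front}
\dot\rho=h\L U,\qquad t>T .
\end{equation}
Neither $N$ nor $U$ depends on $\rho$, so this definition is not circular.

The weak $(1,1)$ bound for the maximal function implies Kolmogorov's inequality $\int_I(\mathcal Mf)^{1/2}\lesssim(|I|\,\|f\|_{L^1})^{1/2}$. With Lemma \ref{l:diss}, it gives
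\[
\int_IU\lesssim\L\sqrt t\,R^{-s}P_*\lesssim\L\,t^{-c}P_*
\]
for every interval $I\subset[t/2,t]$ which ends at $t$ and lies on one side of $t_*$. Sum over such intervals and use \eqref{e:loss}:
\begin{equation}\label{e:B3}
\rho(t)\leq T^{32}+O(T^{-c/2})P_*(t)\leq\tfrac12P_*(t).
\end{equation}
This improves \eqref{B3}.

\subsection{Strain ahead of the front}

\begin{lemma}\label{l:strain}
For almost every $t\geq T$, all $i\in Q(t)$ with $\ell_i\geq1$, and $j\sim i$,
\[
|u_i-u_j|\lesssim\L\Big(t^{-1-c}+\frac U{\ell_i}\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{e:DD} and Lebesgue's differentiation theorem,
\begin{equation}\label{e:DU}
\sqrt{\cD_*}\lesssim h^CU\quad\text{almost everywhere}.
\end{equation}
Write $\ell=\ell_i(t)$. If $\ell\leq H^2$, then $a_{ij}\gtrsim h^{-\b}$ by \eqref{B1}, and the claim follows from \eqref{e:DU}. Assume $\ell>H^2$. Depths were larger at earlier times, so Lemma \ref{l:sob} is available near $i$ throughout $[0,t]$.

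\smallskip\noindent
\emph{The case $t\leq t_*$.} Let $b=u-g=w-(1-\psi)g$. Since $b(0)=0$, we may extend it by zero to negative times, where we use the lattice weights. Put $r=\ell/100$ and $B=B_{2r}(i)$. Keep the weights $a=\tilde a$ on pairs inside $B$, and use the lattice weights on all other pairs. Replace $b$ by $b_i$ outside $B$. All pairs are now tame, and the new function solves the new equation in $B_r(i)$ with the force
\[
f_k=\sum_{n\notin B}\big[a_{kn}(u_n-u_k)-\tilde a_{kn}(g_n-g_k)-\phi(k-n)(b_i-b_k)\big].
\]
Lemma \ref{l:sob} applied to $w$, together with $|g|\leq\l$, shows that at all times up to $t$
\[
\cN_r\lesssim h^C\big(\sqrt{D(w)}+\l\big)\lesssim h^C\sqrt{\cD}.
\]
Apply Lemma \ref{l:hold} between the radii $H$ and $r$. Since $\ell^{1-\g}\leq h$, we obtain
\[
|b_i-b_j|\lesssim H\osc_Hb\lesssim h^C\ell^{-\g}U\lesssim h^CU/\ell .
\]
Finally, $|g_i-g_j|\lesssim h^Ct^{-1-c}$ by \eqref{e:g}.

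\smallskip\noindent
\emph{The case $t>t_*$.} Outside the core use \eqref{e:late}. In the core, make the same localization for $u$ itself, with $r=\min\{\ell,R\}/100$. On $[t-r^\a,t]$, the discs used in Lemma \ref{l:sob} lie in the set which defines $\cD_*$. Hence $\cN_r\lesssim h^C\sqrt{\cD_*}$ there. Since $\ell\lesssim T^{33}r$, Lemma \ref{l:hold} gives $|u_i-u_j|\lesssim h^Cr^{-\g}U\lesssim T^CU/\ell$.
\end{proof}

\subsection{Conclusion of the proof of Proposition \ref{p:heal}}
Since $\dot\ell_i=-\dot\rho$, every $i\in Q(t)$ with $\ell_i(t)\geq1$ satisfies
\begin{equation}\label{e:log}
\int_T^t\frac{\dot\rho}{\ell_i}\,\mathrm{d}t'\lesssim\log T .
\end{equation}
The boundary of $Q$ moves with speed $\oT^{20}$. So the time integral of the error \eqref{e:loc}, at $i$ or at a neighbor of $i$, is $O(\oT^{-1})$. Lemma \ref{l:strain}, \eqref{e:loss} and \eqref{e:front} now yield
\[
\int_T^t|\bv_i-\bv_j|\,\mathrm{d}t'\lesssim T^{-c/2}+h^{-1}\log T+\oT^{-1}.
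\]
This is less than $\theta/2$ for large $T$, which improves \eqref{B1}.

By \eqref{e:off}, it remains to improve \eqref{B2} in the core. The derivative of $\chi$ involves only tame pairs. Thus, with $\ell=\ell_i\geq H$,
\[
\dot\kappa_i\lesssim\dot\rho\,\ell^{-1-\a}+\sum_{|i-j|\geq\ell/200}\frac{\phi(\bx_i-\bx_j)}{\langle\bx_i-\bx_j\rangle}|\bv_i-\bv_j| .
\]
In the sum we may discard labels with $|i-j|>\oT^{21}$ and, by \eqref{e:loc}, replace $\bv$ by $u$. The error is $O(\oT^{-10})\lesssim\ell^{-1-\a}U$.

If $\ell\geq2H$, then $|\bx_i-\bx_j|\gtrsim\ell$ in the sum, by \eqref{e:rigid} and \eqref{e:intr}. So Lemma \ref{l:sob} and \eqref{e:DU} bound the sum by $O(h^C\ell^{-1-\a}U)$. If $\ell<2H$, the sum is $\lesssim(h\ell^{-\a}d_i(u))^{1/2}$, which obeys the same bound. As $\ell_i$ decreases, we conclude that
\[
\ddt(\kappa_i\ell_i^\a)\lesssim\frac{\dot\rho}{\ell_i}.
\]
We have $\kappa_i\ell_i^\a\lesssim1$ at time $T$, and at the time when $i$ enters the core. So \eqref{e:log} gives $\kappa_i\ell_i^\a\lesssim\log T$. This is less than $h/2$ for large $T$.

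Only finitely many sites are involved. By continuity, \eqref{B1}--\eqref{B3} therefore hold up to $\oT$. Lemma \ref{l:conf}(i) shows that on $[0,\oT]$ \emph{all} pairs are $h'$-tame for the weights $a$, with $h'=2NP(t_*)$. So Lemma \ref{l:decay} applies to $u$. By \eqref{e:loc} and the choice of $K$, for $j\sim0$,
\[
\int_{\oT^\eta}^{\oT}|\bv_0-\bv_j|\dt\lesssim(h')^C\,\oT^{-\eta c}+\oT^{-1}\lesssim\oT^{-\eta c/2}.
\]
Hence the origin is $\oT$-calm for large $T$.\qed

\section{From small to large scales: flocking}\label{s:ind}

We keep $\eta,\theta,K$ from Proposition \ref{p:heal}. The proposition applies equally with any site in place of the origin.

\begin{lemma}\label{l:calm}
If $\e=\e(\phi,A)$ is small enough, then for every $q<\infty$
\[
\sup_i\PP(i\text{ is not $T$-calm})\lesssim_qT^{-q},\qquad T\geq1 .
\]
\end{lemma}

\begin{proof}
Fix an integer $M\geq62K$ and a large $T_0$, and let $\e=\theta/(2T_0^K)$. By the maximum principle, every site is $T$-calm for $T\leq T_0^K$.

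Calmness is not a local property of the data, so we introduce local events $\cG_T(i)$ which imply it. For $T_0\leq T<T_0^K$, let $\cG_T(i)$ be the sure event. For $\oT=T^K$, $T\geq T_0$, let $\cG_{\oT}(i)$ be the event that, in $B_{\oT^{30}}(i)$, condition (a) holds and the sites $k$ at which $\cG_T(k)$ fails can be covered by $M$ discs of radius $T^{31}$. By induction and Proposition \ref{p:heal}, $\cG_T(i)$ implies that $i$ is $T$-calm. Also, $\cG_T(i)$ depends only on the initial velocities in $B_{2T^{30}}(i)$.

Let $p(T)=\sup_i\PP(\cG_T(i)\text{ fails})$. If the covering does not exist, then $\cG_T$ fails at $M+1$ sites with mutual distances at least $T^{31}$. These failures are independent. Condition (a) is controlled by Hoeffding's inequality. Thus
\begin{equation}\label{e:rec}
p(\oT)\leq\big(9\oT^{60}p(T)\big)^{M+1}+\oT^{70}\exp\big(-\tfrac14h^{2-2s}\big).
\end{equation}
If $p(T)\leq T^{-61K}=\oT^{-61}$ and $T_0$ is large, then $p(\oT)\leq\oT^{-61K}$. So this bound holds for all $T\geq T_0$.

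Finally, apply Proposition \ref{p:heal} once more, with the same events $\cG_T$ and with an arbitrary $M'$ in place of $M$. This is allowed for large $T$, because $\eta,\theta,K$ do not depend on $M$. As in \eqref{e:rec}, a site fails to be $\oT$-calm with probability $\lesssim_{M'}\oT^{-M'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Call a family of events \emph{overwhelming} if they fail with probability $O(t^{-q})$ for every $q$, uniformly in $i$. Let $0<s<\g<1$ be arbitrary, take the corresponding $\d$, and let $h$ be a small positive power of $t$. Suppose it is overwhelming that all pairs in $B_{t^{30}}(i)$ are $h$-tame on $[0,t]$. Then the bounds
\begin{equation}\label{e:whp}
|\bv_i|\lesssim h^Ct^{-s/\a},\qquad\max_{j\sim i}|\bv_i-\bv_j|\lesssim h^Ct^{-(s+\g)/\a}\qquad\text{on }[t/2,t]
\end{equation}
are also overwhelming. Indeed, use the lattice weights on all other pairs and truncate the data as in section \ref{s:heal}. The error is negligible by the proof of \eqref{e:loc}. The assumption of Lemma \ref{l:decay} on the data is overwhelming by Hoeffding's inequality.

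By Lemma \ref{l:calm}, it is overwhelming that all sites of $B_{2t^{30}}(i)$ are $t$-calm. So \eqref{e:whp} holds with $h=t^{2\eta}$ and the parameters of section \ref{s:heal}. Sum the failure probabilities over dyadic times. We obtain random times $\tau_i$, with $\PP(\tau_i>t)\lesssim_qt^{-q}$, such that
\[
\max_{j\sim i}|\bv_i(t)-\bv_j(t)|\leq t^{-1-c/2},\qquad t\geq\tau_i .
\]

Now let $\nu'>0$ be arbitrary. It is overwhelming that $\tau_k\leq t^{\nu'}$ for all $k\in B_{2t^{30}}(i)$. In that case, at all times,
\[
|\by_j-\by_k|\lesssim t^{\nu'}+t^{-\nu'c/2}|j-k|,\qquad j,k\in B_{t^{30}}(i).
\]
For large $t$ these pairs are $t^{2\nu'}$-tame, whatever the value of $\d$. Hence \eqref{e:whp} is overwhelming with $h=t^{2\nu'}$ and with $s<\g$ as close to $1$ as we wish. Summing again over dyadic times, and using $|\bv_i|\leq1$ before the last failure, we arrive at \eqref{e:main}.

Since $2/\a>1$, the second bound in \eqref{e:main} is integrable for small $\nu$. So the relative positions of neighbors converge, and hence so do those of all pairs.
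\end{proof}

\section{Gaussian fluctuations}\label{s:gauss}

\begin{proof}[Proof of Theorem \ref{t:gauss}]
All fields are now stationary in $i$. We write $\|\cdot\|_q$ for the $L^q$ norm in probability at one site. The number $\nu>0$ is arbitrarily small and may change from line to line. By \eqref{e:main}, for every $q<\infty$ and $k\neq0$,
\[
\|\bv_k-\bv_0\|_q\lesssim R^{-1+\nu}\min\{1,|k|/R\},\qquad\text{and so}\qquad\|\by_k-\by_0\|_q\lesssim|k|^{\a-1+\nu}.
\]
As $\a<2$, the event $|\by_k-\by_0|>|k|/2$ has probability $O(|k|^{-q})$ for all $q$. By \eqref{e:ker} it follows that
\[
\|\phi(\bx_k-\bx_0)-\phi(k)\|_4\lesssim|k|^{-\b-1}|k|^{\a-1+\nu}=|k|^{-4+\nu}.
\]
Put $\sigma_k(i)=\big(\phi(\bx_{i+k}-\bx_i)-\phi(k)\big)(\bv_{i+k}-\bv_i)$. Then
\begin{equation}\label{e:stress}
\dot\bv_i=(\cL\bv)_i+\frac12\sum_k\big(\sigma_k(i)-\sigma_k(i-k)\big),\qquad\sum_k|k|\,\|\sigma_k(t)\|_2\lesssim(1+t)^{-\frac2\a+\nu}.
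\end{equation}

The symbol of $-\cL$ is $m(\xi)=\sum_k\phi(k)(1-\cos k\cdot\xi)$. It satisfies $m(\xi)\gtrsim|\xi|^\a$ on $[-\pi,\pi]^2$, and $m(\xi)\sim c_1|\xi|^\a$ at the origin. In Duhamel's formula, $\sigma_k(t')$ is acted on by the multiplier
\[
e^{-(t-t')m(\xi)}(1-e^{-\mathrm{i}k\cdot\xi})=O\big(|k|(t-t')^{-1/\a}\big).
\]
By \eqref{e:stress}, the times $t'\geq t/2$ contribute $O(t^{1-3/\a+\nu})=o(t^{-1/\a})$ in $L^2$.

For fixed $k$ and $t'\leq t/2$, the multiplier times $t^{1/\a}$ is $O(|k|)$ and tends to zero at every $\xi$ as $t\to\infty$. So it tends to zero in $L^2$ of the spectral measure of $\sigma_k(t')$. The bound in \eqref{e:stress} is integrable in time. By dominated convergence, the times $t'\leq t/2$ also contribute $o(t^{-1/\a})$. This proves the first assertion.

The kernel $p_t$ of $e^{t\cL}$ satisfies $\max_jp_t(j)\lesssim t^{-2/\a}$ and
\[
\sum_jp_t(j)^2=\frac1{4\pi^2}\int_{[-\pi,\pi]^2}e^{-2tm(\xi)}\,\mathrm{d}\xi\sim\frac{\Gamma(1+2/\a)}{4\pi(2c_1t)^{2/\a}}.
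\]
Lindeberg's theorem for $\sum_jp_t(j)\bv_j(0)$ gives the second assertion.
\end{proof}

\section{Appendix. Small deterministic data can split}

The randomness in Theorem \ref{t:main} cannot be removed. The example below uses the first-order reduction of the one-dimensional CS model \cite{HKPZ}.

\begin{proposition}\label{p:split}
Assume \eqref{e:ker}, and let $\e>0$ be arbitrary. Let $\bx_i(0)=i$, with $\bv_i(0)=(\e,0)$ for $i_1\geq1$ and $\bv_i(0)=(-\e,0)$ for $i_1\leq0$. Then there is $n$ such that, for all $t\geq0$, the columns $1,\dots,n$ have mean horizontal velocity at least $\e/2$, and the columns $1-n,\dots,0$ have mean horizontal velocity at most $-\e/2$.
\end{proposition}

\begin{proof}
By uniqueness, each column moves rigidly and horizontally. Let $k+y_k$ be the position of column $k$, and let $v_k=\dot y_k$. Put $\Phi(r)=\int_0^r\sum_{n\in\Z}\phi(x,n)\,\mathrm{d}x$. This function is odd and increasing, and $\Phi(\infty)-\Phi(r)\lesssim r^{-\a}$ for $r\geq1$. Integrating \eqref{e:CS} once gives
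\[
\dot y_k=v_k(0)+\sum_j\big[\Phi(j-k+y_j-y_k)-\Phi(j-k)\big].
\]
The differences $y_{k+1}-y_k$ solve a linear alignment equation with nonnegative weights, zero data and the force $v_{k+1}(0)-v_k(0)\geq0$. So they remain nonnegative.

Sum the equation over $1\leq k\leq n$. The terms with $1\leq j\leq n$ cancel, and those with $j>n$ are nonnegative. Hence
\[
\sum_{k=1}^nv_k(t)\geq n\e-\sum_{k=1}^n\sum_{j\leq0}\big[\Phi(\infty)-\Phi(k-j)\big]\geq n\e-O(n^{2-\a}).
\]
Since $\a>1$, this exceeds $n\e/2$ for large $n$. The other half follows by symmetry.
\end{proof}

\end{document}
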